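\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\sss}{\mathbf s}
\newcommand{\ttt}{\mathbf t}
\newcommand{\bs}{\bar{\mathbf s}}
\newcommand{\bt}{\bar{\mathbf t}}
\newcommand{\bm}{\bar m}
\newcommand{\be}{\bar e}
\newcommand{\bi}{\bar\imath}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\centerline{\Large Integrating Poisson manifolds via Hamiltonian flows}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tseng and Zhu proved that the base of a symplectic Weinstein groupoid is a Poisson manifold, and that every Poisson manifold $M$ is the base of two such groupoids, $\cG(T^*M)$ and $\cH(T^*M)$. We give a direct proof of both statements (Theorem \ref{main}). The first follows from the unit laws by linear algebra. For the second we use time-dependent Hamiltonians as coordinates on the space of cotangent paths. One variation of constants then yields the homotopy foliation, the symplectic form, and the fact that the source map is Poisson. Local groupoids, moment maps and the integration theorem for Lie algebroids are not needed.
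\end{abstract}

\section{Introduction}

Symplectic groupoids were proposed by Karasev \cite{K} and Weinstein \cite{W} as the global counterparts of Poisson manifolds. The base of a symplectic groupoid carries a unique Poisson structure for which the source map is Poisson \cite{CDW}, but some Poisson manifolds do not arise in this way.

Recall that the cotangent bundle of a Poisson manifold $(M,\pi)$ is a Lie algebroid. Its anchor is $\pi^\sharp\alpha=\pi(\alpha,\cdot)$, and its bracket is determined by $[df,dg]=d\{f,g\}$. Cattaneo and Felder \cite{CaFe} and Crainic and Fernandes \cite{CF1,CF2} studied a natural candidate for its groupoid, the space of cotangent paths modulo homotopy. This is the leaf space of a foliation, and it need not be a manifold. Tseng and Zhu \cite{TZ1} replaced the leaf space by the monodromy stack $\cG(T^*M)$ or the holonomy stack $\cH(T^*M)$ of the foliation. These are groupoids in \'etale stacks, or {\em Weinstein groupoids}. With them the correspondence extends to all Poisson manifolds.

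\begin{theorem}[{\cite[Theorem 1.1]{TZ2}}]\label{main}
\hfill
\begin{enumerate}
\item If $\cG\rightrightarrows M$ is a symplectic Weinstein groupoid, then exactly one Poisson structure on $M$ makes the source map $\bs:\cG\to M$ Poisson.
\item If $(M,\pi)$ is a Poisson manifold, then $\cG(T^*M)$ and $\cH(T^*M)$ are symplectic Weinstein groupoids over $M$, and both induce the Poisson structure $\pi$.
\end{enumerate}
\end{theorem}

The proof in \cite{TZ2} rests on four earlier results. Homotopy of paths defines a foliation of finite codimension \cite{CF1}. This foliation is the kernel of the canonical 2-form, by infinite-dimensional symplectic reduction \cite{CaFe}. The two stacks are Weinstein groupoids \cite{TZ1}. Every Weinstein groupoid yields a local Lie groupoid, by cutting and gluing \cite{TZ1}. Both assertions about $\bs$ are then imported from the theory of local symplectic groupoids.

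In this paper we prove the theorem without assuming any of these results. For part 1, we observe that the Hamiltonian vector of $\bs^*f$ at any point is a translate of the one at a unit. This is a statement about tangent spaces, so nothing has to be glued. For part 2, we write a cotangent path as $dH_t$ along a trajectory of $H_t$, and use the flow of $H_t$ to carry all variations back to the initial point $x$. The flow preserves $\pi$, so the canonical 2-form becomes the integral of a total derivative. Its value is the nondegenerate form
\[
\alpha'(\xi)-\alpha(\xi')+\pi(\alpha,\alpha')\qquad\text{on }T_xM\oplus T_x^*M .
\]
The existence of the foliation, its compatibility with concatenation, and the Poisson property of $\bs$ are all read off from this formula.

Several ingredients come from earlier work. The 2-form is that of \cite{CaFe}. The formula is a version of the boundary formula of Crainic and M\u{a}rcu\c{t} \cite[Section 2]{CM}. The work closest to ours is \cite[Section 2.6]{Ma}, where such a formula is used on the path space to obtain symplectic realizations from transversals. Those treatments compute with a torsion-free connection and two associated contravariant connections, and \cite{Ma} takes the foliation from \cite{CF1}. Here Hamiltonian coordinates replace that calculus, and the foliation is a consequence. The description of a cotangent path by a Hamiltonian can be found in \cite{CFM}. The solutions of the homotopy equation in Lemmas \ref{kernel} and \ref{laws} are adapted from \cite[Section 1.3]{CF1}. The linear algebra in part 1 is modelled on the classical argument for symplectic groupoids \cite{CDW}.

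We take for granted only textbook material: smooth dependence of solutions of ordinary differential equations on Banach parameters, the Frobenius theorem on Banach manifolds \cite{L}, the construction of monodromy and holonomy groupoids \cite{MM}, and the presentation of stacks by groupoids \cite{BX}.

Section \ref{stacks} collects the generalities on stacks and foliations that we need. Section \ref{weinstein} defines the objects in Theorem \ref{main} and introduces the Hamiltonian coordinates. Section \ref{symplectic} contains the computation and the proof of the theorem.

\section{\'Etale stacks}\label{stacks}

\subsection{Definitions}

Manifolds are Hausdorff and second countable, except possibly for spaces of arrows. We write $I=[0,1]$ and $n=\dim M$.

An {\em \'etale stack} $\cX$ is a stack presented by an \'etale Lie groupoid $X_1\rightrightarrows X_0$. Functions and forms on $\cX$ are invariant functions and forms on $X_0$, and a 2-form is {\em symplectic} if it is so on $X_0$. A map of \'etale stacks lifts locally to a smooth map of atlases, uniquely up to the local diffeomorphisms defined by arrows. Thus points have tangent spaces, maps have differentials, and forms can be pulled back. An isomorphism between two points identifies their tangent spaces and preserves every form. In particular, 2-isomorphic maps give the same pull-backs.

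For a symplectic form $\omega$ we define $X_f$ by $\omega(X_f,\cdot)=df$ and put $\{f,g\}=dg(X_f)$. This does not depend on the atlas, since changes of \'etale chart preserve $\omega$. On a Poisson manifold we put $X_f=\pi^\sharp df$, so that again $\{f,g\}=dg(X_f)$. A map is {\em Poisson} if pull-back of functions preserves brackets.

\subsection{Stacks and Foliations}

Let $X$ be a Banach manifold with a foliation $\F\subset TX$ of finite codimension. A continuous path is {\em leafwise} if the transverse coordinates are locally constant along it. The monodromy groupoid consists of leafwise paths modulo homotopy in the leaf with fixed end points. The holonomy groupoid consists of leafwise paths modulo holonomy. {\em We fix one of these two choices for the whole paper}, and denote the groupoid by $\Gamma(X)$. Its charts record the end points of paths near a given one. Hence a continuous family of leafwise paths whose end points vary smoothly is a smooth family of arrows.

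The restriction of $\Gamma(X)$ to a complete transversal is a finite-dimensional \'etale groupoid. It presents an \'etale stack $[X]:=[X/\Gamma(X)]$, whose tangent space at $x$ is $T_xX/\F_x$. Forms on $[X]$ are determined by their pull-backs to $X$. A closed 2-form on $X$ with kernel $\F$ is, by Cartan's formula, locally a symplectic form in the transverse coordinates. It therefore comes from a symplectic form on $[X]$.

We say that a smooth map $\varphi:X\to Y$ of foliated manifolds {\em descends} if $c\mapsto\varphi\circ c$ is a well-defined map $\Gamma(X)\to\Gamma(Y)$. This map is then a smooth functor, and gives $\bar\varphi:[X]\to[Y]$. We write $\varphi_0\simeq\varphi_1$ if there is a continuous homotopy $h:I\times X\to Y$ from $\varphi_0$ to $\varphi_1$ whose tracks $h(\cdot,x)$ are leafwise. The manifold $M$ is always foliated by points.

\begin{lemma}\label{fol}
\hfill
\begin{enumerate}
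\item If $d\varphi$ maps $\F_X$ into $\F_Y$ and induces surjections $TX/\F_X\to TY/\F_Y$ on the fibres, then $\varphi$ descends.
\item If $\varphi_0,\varphi_1$ descend and $\varphi_0\simeq\varphi_1$, then the tracks define a 2-morphism from $\bar\varphi_0$ to $\bar\varphi_1$.
\item Let $\sss,\ttt:X\to M$ be submersions that are constant on leaves. Foliate $X^{(k)}=X\times_{\sss,\ttt}\dots\times_{\sss,\ttt}X$ by products of leaves. Then $[X^{(k)}]=[X]\times_M\dots\times_M[X]$, and a smooth map into $X^{(k)}$ descends if its components do.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For monodromy this is clear. In transverse coordinates $\varphi$ is a submersion which intertwines the holonomies of a loop $c$ and of $\varphi\circ c$. Submersions are open, so if the first holonomy is trivial, so is the second.

2. The tracks form a smooth family of arrows $\varphi_0(x)\to\varphi_1(x)$. If $c$ is leafwise, the square $h(\epsilon,c(r))$ has image in one leaf. It is continuous as a map into that leaf, because a leaf meets a chart in countably many plaques. So the family is a natural transformation.

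3. A loop in a product of leaves is null-homotopic exactly when its components are. It has trivial holonomy exactly when its components do, by part 1 applied to the projections. Hence $\Gamma(X^{(k)})=\Gamma(X)\times_M\dots\times_M\Gamma(X)$.
\end{proof}

\section{Weinstein groupoids}\label{weinstein}

\subsection{The Definition}

\begin{definition}[\cite{TZ1,TZ2}]
A {\em Weinstein groupoid} $\cG\rightrightarrows M$ is an \'etale stack $\cG$ with surjective submersions $\bs,\bt:\cG\to M$, a multiplication $\bm:\cG\times_{\bs,\bt}\cG\to\cG$, an identity section $\be:M\to\cG$, and an inversion $\bi:\cG\to\cG$ which is an isomorphism exchanging $\bs$ and $\bt$. They satisfy\footnote{The identity section is also asked to be an injective immersion. Its injectivity on points and on tangent vectors follows from $\bs\be=\id$.}
\[
\bs\bm=\bs\, pr_2,\qquad \bt\bm=\bt\, pr_1,\qquad \bs\be=\bt\be=\id .
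\]
The associativity, unit and inverse laws hold up to 2-morphisms, which restrict to identities along the identity section. The groupoid is {\em symplectic} if $\cG$ is equipped with a symplectic form $\omega$ such that
\begin{equation}\label{mult}
\bm^*\omega=pr_1^*\omega+pr_2^*\omega .
\end{equation}
\end{definition}

\subsection{The Path Space}

Let $(M,\pi)$ be a Poisson manifold. Let $P$ be the space of $C^1$ paths $a:I\to T^*M$ such that $a$ and $\dot a$ vanish at $t=0,1$, and whose base path $\gamma$ satisfies $\dot\gamma=\pi^\sharp a$. This is the space $P_0T^*M$ of \cite{TZ1,TZ2}. Put
\[
\sss(a)=\gamma(0),\qquad \ttt(a)=\gamma(1),\qquad e(x)(t)=0_x,\qquad i(a)(t)=-a(1-t).
\]
For $\sss(a)=\ttt(a')$ let $m(a,a')=a\cdot a'$ be the path equal to $2a'(2t)$ for $t\le\frac12$ and to $2a(2t-1)$ for $t\ge\frac12$.

Let $E$ be the Banach space of $C^1$ maps $u:I\to\R^n$ such that $u$ and $\dot u$ vanish at $t=0,1$. Given $f^1,\dots,f^n\in C_c^\infty(I\times M)$, put
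\[
H^u_t=\sum_j u_j(t)f^j_t,\qquad a_{x,u}(t)=dH^u_t\big(\phi^u_t(x)\big)\qquad(x\in M,\ u\in E).
\]
Here $\phi^u_t$ is the flow of $X_{H^u_t}$ starting at time $0$. It consists of Poisson diffeomorphisms of $M$. We say that $f=(f^j)$ is {\em adapted} to a path $a$ if the covectors $df^j_t(\gamma(t))$ form a basis for every $t$. This is an open condition on $a$.

\begin{lemma}[Hamiltonian coordinates]\label{charts}
The space $P$ is a Banach submanifold of $C^1(I,T^*M)$. The map $(x,u)\mapsto a_{x,u}$ restricts to a diffeomorphism from an open subset of $M\times E$ onto the set of paths in $P$ to which $f$ is adapted. These sets cover $P$.
\end{lemma}

\begin{proof}
The path $a_{x,u}$ lies in $P$ and depends smoothly on $(x,u)$. If $f$ is adapted to $a\in P$, then $a(t)=\sum u_j(t)\,df^j_t(\gamma(t))$ for a unique $u\in E$. The equation $\dot\gamma=\pi^\sharp a$ then says that $a=a_{\gamma(0),u}$. The inverse $a\mapsto(\gamma(0),u)$ extends smoothly to an open set in $C^1(I,T^*M)$: use the same formula, followed by a projection $C^1(I,\R^n)\to E$. This proves that the map is an embedding with the stated image.

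Given $a\in P$, choose finitely many $g_k\in C_c^\infty(M)$ whose differentials span $T^*M$ along $\gamma$. Write a continuous frame of $\gamma^*T^*M$ as $\sum_k c_{jk}(t)\,dg_k$ with continuous $c_{jk}$. After a small perturbation the $c_{jk}$ are smooth, and $f^j_t=\sum_k c_{jk}(t)g_k$ is adapted to $a$.
\end{proof}

In these coordinates we see that smooth paths are dense in $P$, that $e$ is smooth, and that $\sss$ is a submersion. The map $i$ is a smooth involution, so $\ttt=\sss\circ i$ is a submersion too. The map $m$ is also smooth. Indeed, if $f$ is adapted to $a\cdot a'$, we use $f_{(1+t)/2}$ for $a$ and $f_{t/2}$ for $a'$. Then $m$ sends $((x,u),(x',u'))$ to $(x',u\cdot u')$, and $u\cdot u'$ is a bounded linear function of $(u,u')$.

\begin{definition}[\cite{CF1,TZ1}]
Choose a connection $\nabla$ on $T^*M$ and let\footnote{This is the sign of \cite{CF1}, for which the solution of \eqref{hom} is independent of $\nabla$. The formula is printed with the opposite sign in \cite{TZ1,TZ2}.}
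\[
T_\nabla(\alpha,\beta)=\nabla_{\pi^\sharp\alpha}\beta-\nabla_{\pi^\sharp\beta}\alpha-[\alpha,\beta].
\]
For a tangent vector $V=\partial_\epsilon a\in T_aP$ with $d\sss(V)=0$, let $b(t)\in T^*_{\gamma(t)}M$ be the solution of the linear equation
\begin{equation}\label{hom}
\nabla_t b-\nabla_\epsilon a=T_\nabla(a,b),\qquad b(0)=0 .
\end{equation}
Let $\F\subset TP$ consist of the vectors $V$ with $d\sss(V)=0$, $d\ttt(V)=0$ and $b(1)=0$. A {\em homotopy} of paths is a curve in $P$ tangent to $\F$.
\end{definition}

We shall see in Lemma \ref{kernel} that $\F$ is a foliation. By definition, $\cG(T^*M)$ and $\cH(T^*M)$ are the stack $[P]$ formed with the monodromy and the holonomy groupoid respectively, with the structure maps induced by $\sss,\ttt,m,e,i$.

\section{Symplectic Weinstein groupoids}\label{symplectic}

\subsection{The Symplectic Structure}

Let $\lambda$ be the tautological 1-form on $T^*M$, let $\omega_c=-d\lambda$, and let $\ev_t(a)=a(t)$. The canonical 2-form on $P$ is
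\[
\Omega=\int_0^1\ev_t^*\omega_c\;dt .
\]
In Hamiltonian coordinates $\ev_t^*\lambda=\sum u_j(t)\,dq^j(t)$, where $q^j(t)=f^j_t(\gamma(t))$ is regarded as a function on $P$. Hence
\begin{equation}\label{darboux}
\Omega=\int_0^1\sum_j dq^j(t)\wedge du_j(t)\;dt .
\end{equation}
So $\Omega$ is the pull-back of a constant form by the smooth map $(q,u)$ into $C^0(I,\R^n)\times E$. In particular it is smooth and closed.

Fix $a=a_{x,u}$ in such a chart, and write $H=H^u$ and $\phi=\phi^u$. To a tangent vector $V=(\xi,v)\in T_xM\times E$ we attach the curve of covectors
\[
\alpha_t=\int_0^t d_x(H^v_r\circ\phi_r)\,dr\ \in T^*_xM .
\]

\begin{lemma}\label{key}
The map $T_aP\to T_xM\oplus T^*_xM$, $V\mapsto(\xi,\alpha_1)$, is onto, its kernel is $\ker\Omega$, and
\begin{equation}\label{formula}
\Omega(V,V')=\alpha_1'(\xi)-\alpha_1(\xi')+\pi(\alpha_1,\alpha_1').
\end{equation}
\end{lemma}

\begin{proof}
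Let $\delta\gamma$ be the variation of the base path in the direction $V$. Apply variation of constants to $\dot\gamma=X_{H_t}(\gamma)$. Since each $\phi_r$ is Poisson, we get
\begin{equation}\label{var}
\delta\gamma(t)=d\phi_t\Big(\xi+\int_0^t(d\phi_r)^{-1}X_{H^v_r}(\gamma(r))\,dr\Big)
=d\phi_t(\xi+\pi^\sharp\alpha_t).
\end{equation}
The integrand of \eqref{darboux}, evaluated on $(V,V')$, is therefore
\begin{align*}
dH^{v'}_t(\delta\gamma)-dH^v_t(\delta'\gamma)
&=\dot\alpha'_t(\xi+\pi^\sharp\alpha_t)-\dot\alpha_t(\xi'+\pi^\sharp\alpha'_t)\\
&=\frac{d}{dt}\Big(\alpha'_t(\xi)-\alpha_t(\xi')+\pi(\alpha_t,\alpha'_t)\Big).
\end{align*}
This gives \eqref{formula}. The covectors $d_x(f^j_t\circ\phi_t)$ form a basis which is $C^1$ in $t$. So for any $\beta\in T^*_xM$ we can choose $v\in E$ with $\dot\alpha_t=\chi(t)\beta$, where $\chi$ is a bump function on $(0,1)$ of integral $1$. This proves surjectivity. Finally, the right side of \eqref{formula} is nondegenerate on $T_xM\oplus T_x^*M$: pair first with the vectors $(\xi',0)$ and then with the vectors $(0,\alpha_1')$.
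\end{proof}

\begin{lemma}\label{kernel}
We have $\F=\ker\Omega$, and this is a foliation of codimension $2n$.
\end{lemma}

\begin{proof}
Both $\F$ and $\ker\Omega$ consist of vectors with $\xi=0$, so let $V=(0,v)$. Define functions $K_t$ on $M$ by $K_t\circ\phi_t=\int_0^tH^v_r\circ\phi_r\,dr$. Then $\partial_tK+\{H,K\}=H^v$. Put $b(t)=dK_t(\gamma(t))$. We have $\phi_t^*b(t)=\alpha_t$, and so $\delta\gamma=X_K$ along $\gamma$ by \eqref{var}. Hence
\begin{align*}
\nabla_tb-\nabla_\epsilon a&=(d\partial_tK+\nabla_{X_H}dK)-(dH^v+\nabla_{X_K}dH)\\
&=\nabla_{X_H}dK-\nabla_{X_K}dH-d\{H,K\}=T_\nabla(a,b).
\end{align*}
Thus $b$ is the solution of \eqref{hom}, and $b(1)=0$ if and only if $\alpha_1=0$. In that case $d\ttt(V)=0$ by \eqref{var}. Lemma \ref{key} now gives $\F=\ker\Omega$.

By the same lemma $\Omega$ has constant rank $2n$. Its kernel is thus a subbundle, cut out locally by $2n$ independent 1-forms $\Omega(Y_k,\cdot)$. It is involutive because $\Omega$ is closed, and the Frobenius theorem applies.
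\end{proof}

\subsection{The Groupoid Structure}

The maps $\sss$ and $\ttt$ are constant on leaves, so Lemma \ref{fol}(3) applies to the spaces $P^{(k)}$ of composable paths.

\begin{lemma}\label{descend}
We have $m^*\Omega=pr_1^*\Omega+pr_2^*\Omega$ and $i^*\Omega=-\Omega$. The maps $\sss,\ttt,e,i,m$ descend.
\end{lemma}

\begin{proof}
Multiplying the fibres of $T^*M$ by a constant multiplies $\omega_c$ by that constant. Both identities follow by a change of variable in the integral defining $\Omega$. So the diffeomorphism $i$ preserves $\F$ and descends. For $\sss,\ttt,e$ there is nothing to check.

The form $pr_1^*\Omega+pr_2^*\Omega$ has rank $4n$ on $P\times P$, and $P^{(2)}$ has codimension $n$. Restriction to a hyperplane lowers the rank of a 2-form by at most $2$, so $m^*\Omega$ has rank at least $2n$. But $m^*\Omega$ is pulled back from the symplectic space $TP/\F$ of dimension $2n$. Hence the map $TP^{(2)}\to TP/\F$ induced by $dm$ is onto at each point. Its kernel is therefore $\ker m^*\Omega$, which contains $\F\oplus\F$. Now apply Lemma \ref{fol}(1).
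\end{proof}

\begin{lemma}\label{laws}
The maps $m,e,i$ satisfy the associativity, unit and inverse laws up to $\simeq$, by homotopies which are constant on the paths $e(x)$.
\end{lemma}

\begin{proof}
For $\tau:I\to I$ mapping $\{0,1\}$ into $\{0,1\}$, put $c^\tau=\dot\tau\,(c\circ\tau)$. Suppose first that $\tau_0,\tau_1$ are smooth and have the same end values, and let $\tau_\epsilon=(1-\epsilon)\tau_0+\epsilon\tau_1$. The map $(\epsilon,c)\mapsto c^{\tau_\epsilon}$ is continuous from $I\times P$ to $P$. If $c$ is smooth, its track is a smooth curve of paths with fixed end points. Along it, $b=(\tau_1-\tau_0)\,(c\circ\tau_\epsilon)$ solves \eqref{hom}, since both sides vanish, and $b(1)=0$. So this track is leafwise. Smooth paths are dense and transverse coordinates are continuous, so all tracks are leafwise. Thus $c^{\tau_0}\simeq c^{\tau_1}$ as functions of $c$.

Each of the five laws compares $c^{\tau_0}$ with $c^{\tau_1}$, for the following data:
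\[
\begin{array}{l|c|c|l}
\text{law}&c&\tau_0&\tau_1\\ \hline
a\cdot(a'\cdot a'')\simeq(a\cdot a')\cdot a''&a\cdot(a'\cdot a'')&t&\max(\frac t2,\,t-\frac14,\,2t-1)\\
a\simeq a\cdot e(\sss a)&a&t&\max(0,\,2t-1)\\
a\simeq e(\ttt a)\cdot a&a&t&\min(2t,\,1)\\
e(\sss a)\simeq i(a)\cdot a&a&0&\min(2t,\,2-2t)\\
e(\ttt a)\simeq a\cdot i(a)&a&1&|2t-1|
\end{array}
\]
These functions are affine on each quarter of $I$. Choose a smooth nondecreasing $\sigma:I\to I$ which equals $k/4$ near $k/4$ for $k=0,\dots,4$. Then $\tau_0\circ\sigma$ and $\tau_1\circ\sigma$ are smooth, and the first paragraph gives
\[
c^{\tau_0}\simeq(c^{\tau_0})^\sigma=c^{\tau_0\circ\sigma}\simeq c^{\tau_1\circ\sigma}=(c^{\tau_1})^\sigma\simeq c^{\tau_1}.
\]
The last assertion holds because $e(x)^\tau=e(x)$ for every $\tau$.
\end{proof}

\subsection{Integrability}

\begin{proof}[Proof of Theorem \ref{main}]
1. Let $(\cG,\omega)$ be a symplectic Weinstein groupoid. Write $gh=\bm(g,h)$. A tangent vector to $\cG\times_{\bs,\bt}\cG$ is a pair $(Y,Z)$ with $d\bs(Y)=d\bt(Z)$, and we write $Y\bullet Z=d\bm(Y,Z)$. Then \eqref{mult} reads
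\begin{equation}\label{lin}
\omega(Y\bullet Z,\,Y'\bullet Z')=\omega(Y,Y')+\omega(Z,Z').
\end{equation}
The maps $R(h)=h\,\be(\bs h)$ and $L(h)=\be(\bt h)\,h$ are 2-isomorphic to the identity. So their differentials are isomorphisms preserving $\omega$, $d\bs$ and $d\bt$. Fix a point $g$ of $\cG$, and put $1=\be(\bs g)$ and $T=T_1\cG$.

We first show that
\begin{equation}\label{orth}
(\ker d\bs)^\omega=\ker d\bt\quad\text{in }T.
\end{equation}
For $Y\in\ker d\bs$ and $Z\in\ker d\bt$ in $T$, equation \eqref{lin} gives
\[
\omega(dR(Y),dL(Z))=\omega(Y\bullet0,\,0\bullet Z)=0 .
\]
So the two kernels are orthogonal at the point $\bm(1,1)$, and hence at the isomorphic point $1$. Both have codimension $n$, so $\dim T\le2n$. Next, pulling \eqref{mult} back by $(\be,\be)$ gives $\be^*\omega=2\be^*\omega$. So the $n$-dimensional image of $d\be$ is isotropic, and $\dim T\ge2n$. Hence $\dim T=2n$, and \eqref{orth} follows.

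Now let $f\in C^\infty(M)$ and $Z=X_{\bs^*f}(1)$. This vector is orthogonal to $\ker d\bs$, so $d\bt(Z)=0$ by \eqref{orth}. Thus $(0,Z)$ is a tangent vector at $(g,1)$. For any tangent vector $(Y',Z')$ at that point,
\[
\omega(0\bullet Z,\,Y'\bullet Z')=\omega(Z,Z')=df(d\bs(Z'))=d(\bs^*f)(Y'\bullet Z').
\]
The map $d\bm$ is onto at $(g,1)$, because $dR$ is onto at $g$. Therefore $0\bullet Z$ is the value of $X_{\bs^*f}$ at the point $g1$, which is isomorphic to $g$. Since $d\bs(0\bullet Z)=d\bs(Z)$, we get for every $f'\in C^\infty(M)$
\[
\{\bs^*f,\bs^*f'\}(g)=df'(d\bs(Z))=\{\bs^*f,\bs^*f'\}(\be(\bs g)).
\]
So $\bs^*C^\infty(M)$ is closed under the Poisson bracket of $\cG$. As $\bs^*$ is an injective homomorphism of algebras, exactly one Poisson bracket on $M$ makes $\bs$ Poisson.

\medskip
2. Let $(M,\pi)$ be a Poisson manifold. By Lemma \ref{descend} the structure maps of $P$ descend to $[P]$. The relations among sources and targets, and $i\circ i=\id$, already hold on $P$. The maps $\bs,\bt$ are surjective submersions because $\sss,\ttt$ are. By Lemma \ref{fol}(3), both sides of each groupoid law descend. Lemma \ref{laws} and Lemma \ref{fol}(2) then provide the required 2-morphisms. So $[P]\rightrightarrows M$ is a Weinstein groupoid.

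By Lemma \ref{kernel}, $\Omega$ comes from a symplectic form $\omega$ on $[P]$. It satisfies \eqref{mult}, since the two sides have the same pull-back to $P^{(2)}$ by Lemma \ref{descend}.

By Lemma \ref{key}, the tangent space of $[P]$ at any path starting at $x$ is $T_xM\oplus T_x^*M$. On it $\omega$ is given by \eqref{formula}, and $d\bs(\xi,\alpha)=\xi$. For $f\in C^\infty(M)$ we compute
\[
\omega\big((\pi^\sharp df,-df),(\xi',\alpha')\big)=\pi(df,\alpha')+df(\xi')-\pi(df,\alpha')=df(\xi').
\]
So $X_{\bs^*f}=(\pi^\sharp df,-df)$, and
\[
\{\bs^*f,\bs^*f'\}=df'(\pi^\sharp df)=\bs^*\{f,f'\}.
\]
Thus $\bs$ is Poisson. The argument holds for both choices of $\Gamma$, that is, for both $\cG(T^*M)$ and $\cH(T^*M)$.
\end{proof}

\begin{remark}
Part 1 uses neither associativity nor the inversion, and no compatibility among the 2-morphisms. It treats points far from the identity section in the same way as points near it, so the source fibres need not be connected.
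\end{remark}

\end{document}
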